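# Tight Lagrangian submanifolds of Hermitian symmetric spaces: a solution of Oh's problem

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $M$ be a Hermitian symmetric space of compact type, possibly reducible, with any invariant Kähler metric. Let $G$ be the identity component of its isometry group. Lagrangian submanifolds are assumed smooth, compact, connected and embedded. Put $b(L)=\dim H_*(L;\mathbb Z_2)$.

A Lagrangian $L$ is **globally tight** if $\#(L\cap gL)=b(L)$ for every $g\in G$ for which the intersection is transversal. It is **locally tight** if this holds for all such $g$ in a neighbourhood of the identity. A **real form** is the fixed set of an antiholomorphic isometric involution. In 1991 Oh [Oh] asked for the classification of tight Lagrangians in these spaces, and whether real forms are the only ones.

**Previous results.** Real forms are globally tight by Tanaka–Tasaki [TT]; see [IIOST] for the extension to flag manifolds. The classification was known in $\mathbb{CP}^n$ (Oh [Oh]) and in $S^2\times S^2$ with equal factors (Iriyeh–Sakai [IS]). Gorodski–Podestà [GP] treated a different problem, that of tight $\mathbb Z_2$-homology spheres in irreducible flag manifolds.

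We solve Oh's problem for every $M$, with no assumption on the topology of $L$. Embed $M\subset\mathfrak g$ as an adjoint orbit, as in §2. Two families occur besides real forms.

* **Latitudes.** Let $M$ be irreducible of tube type, $o\in M$ and $0<\theta<\pi$. Put
$$L_\theta=\{\cos\theta\;o+\sin\theta\;e:\ e\in T_oM\text{ a maximal tripotent}\}.$$
This is a Lagrangian orbit of the isotropy group of $o$. It is a dilate of the Shilov boundary $L_{\pi/2}$, which is a real form [KW, Ta]. For example, in $\mathrm{Gr}_r(\mathbb C^{2r})$ a latitude consists of the graphs of $tU$, with $U\in \mathrm U(r)$ and $t>0$ fixed. These submanifolds are known from the theory of symmetric submanifolds [BENT].
* **Triangles.** Let $M=(S^2)^3$, where the $j$-th factor has $\lambda_j$ times the unit metric and the $\lambda_j$ satisfy the strict triangle inequalities. Put
$$T=\{\lambda_1p_1+\lambda_2p_2+\lambda_3p_3=0\}\cong \mathrm{SO}(3).$$

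**Theorem A.** *Let $L\subset M$ be Lagrangian.*

1. *$L$ is globally tight if and only if it is a real form.*
2. *$L$ is locally tight if and only if it is a product of real forms and latitudes.*

Call $L$ **taut** if every height function $f_X=\langle X,\cdot\rangle$, $X\in\mathfrak g$, that is Morse on $L$ has exactly $b(L)$ critical points. Since $M$ lies in a sphere, this is the usual Euclidean notion.

**Theorem B.** *A Lagrangian in $M$ is taut if and only if it is a product of real forms, latitudes and triangles.*

The starting point is the key idea of [GP], which develops an idea of Oh: the moment map turns a tight Lagrangian into a taut submanifold. In [GP] this is combined with the Chern–Lashof theorem, which requires a homology sphere. We use Ozawa's theorem instead, and derive from it a differential identity for the cubic form of $L$.

Triangles are taut but not locally tight. So the converse implication stated in [GP, Prop. 1] and [GSV, Thm. 6.6] fails for the definition above, and we do not use it.

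## 2. Preliminaries

Let $n=\dim_{\mathbb C}M$ and let $r$ be the rank. "Factor" means irreducible factor. Embed $M$ isometrically in $\mathfrak g$, for a suitable invariant inner product, so that $\operatorname{ad}p=J$ on $\mathfrak m=T_pM$. The normal space at $p$ is the Lie algebra $\mathfrak h$ of the isotropy group $H$. We write $Xv=[X,v]$ for $X\in\mathfrak h$. The second fundamental form $\alpha^M(u,v)=[Ju,v]$ is parallel.

The space $\mathfrak m$ is a positive Hermitian Jordan triple, on which $\mathfrak h$ acts by derivations. We normalize $v^{(3)}=\{v,v,v\}$ by $R(Jv,v)v=Jv^{(3)}$. The shape operator of $M$ in the direction $\alpha^M(v,v)$ then sends $v$ to $v^{(3)}$. We use the following standard facts [Lo, FK].

**(J1) Spectral decomposition.** Every $v$ can be written $\sum_{j=1}^r s_je_j$, with $s_j\ge0$ and $(e_j)$ a frame of orthogonal minimal tripotents. Then $v^{(3)}=\sum s_j^3e_j$. Put $x_j=s_j^2$ and $\lambda_j=|e_j|^2$. The number $\lambda_j$ depends only on the factor containing $e_j$. The $x_j$ of one factor are the roots of a monic polynomial whose coefficients are polynomials in $v$.

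The space $\mathfrak a=\bigoplus\mathbb Re_j$ is maximal abelian. Its roots are multiples of $s_j$ and of $s_i\pm s_j$, with $i,j$ in one factor. Thus $v$ is *regular* if all $s_j>0$ and those in each factor are distinct.

**(J2) Peirce spaces.** For a tripotent $c$, the operator $N=2\{c,c,\cdot\}$ has eigenspaces $\mathfrak m_k=\mathfrak m_k(c)$, $k=0,1,2$. Write $P_k$ for the projections and $n_k$ for the complex dimensions. The tripotent $c$ is *maximal* if $\mathfrak m_0=0$.

We have $\mathfrak m_2=A(c)\oplus JA(c)$, where $A(c)$ is a Euclidean Jordan algebra with unit $c$ and is Lagrangian in $\mathfrak m_2$. Let $A_0(c)=A(c)\cap c^\perp$. For $y\in A(c)$, the operator $T_y=2J\{y,c,\cdot\}$ belongs to $\mathfrak h$. It is zero on $\mathfrak m_0$, and it is $2J$ times multiplication by $y$ on $\mathfrak m_2$. On $\mathfrak m_1$ it is $J\rho_y$, where $\rho_y$ is Hermitian and
$$\rho_c=1,\qquad \rho_y\rho_{y'}+\rho_{y'}\rho_y=2\rho_{y\cdot y'}.$$

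**(J3) Blocks and strata.** Grouping equal nonzero $s_j$ within each factor gives $v=\sum t_ic_i$. We call the $c_i$ the *blocks* of $v$, and put $\mathfrak m_0(v)=\mathfrak m_0(\sum c_i)$. The centralizer of $v$ in $\mathfrak m$ is
$$\mathfrak z(v)=(\mathfrak hv)^\perp=\mathfrak m_0(v)\oplus\bigoplus A(c_i).$$
The *stratum* of $v$ is the $H$-saturation of its open face of the Weyl chamber. Its normal space at $v$ is $\mathfrak m_0(v)\oplus\bigoplus A_0(c_i)$.

**(J4) Blocks of rank two.** For such a block $c$ we have $\dim A_0(c)\ge2$, and $y\cdot y'=\langle y,y'\rangle c/|c|^2$ on $A_0(c)$. The space
$$E(c)=\mathbb Rc\oplus JA_0(c)$$
is Lagrangian in $\mathfrak m_2$. Every $c'\in E(c)$ with $|c'|=|c|$ is a tripotent $H$-conjugate to $c$, with the same Peirce spaces and with $E(c')=E(c)$.

**(J5) Rank varieties.** Let $\mathcal R(c)$ be the set of vectors whose rank in each factor is at most that of $c$. It is an irreducible complex variety, smooth at $c$ with tangent space $\mathfrak m_2\oplus\mathfrak m_1$. In a factor of rank greater than $k\geq1$, the variety of vectors of rank $\le k$ has as singular locus those of rank $\le k-1$.

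We also need an elementary fact. Let $\mathfrak l\subset\mathfrak m$ be Lagrangian, and let $P$ be the orthogonal projection onto a complex subspace $\mathfrak w$. The symplectic complement of $P\mathfrak l$ in $\mathfrak w$ is $\mathfrak l\cap\mathfrak w$. Hence:

**(P)** $\dim P\mathfrak l\ge\dim_{\mathbb C}\mathfrak w$. If equality holds, or if $P\mathfrak l$ is isotropic, then $P\mathfrak l\subset\mathfrak l$.

## 3. Consequences of tautness

Locally tight Lagrangians are taut [GP]. Indeed, $f_X$ is a Hamiltonian of the Killing field $X$, so the critical points of $f_X|_L$ are the zeros of the normal component of $X$. If they are nondegenerate, then for small $t\ne0$ the intersection $L\cap\exp(tX)L$ is transversal and has the same number of points.

**Ozawa's theorem** ([Oz]; see also [Ce, Thm. 4.4]). *On a compact connected taut submanifold of Euclidean space, every squared distance function is Morse–Bott, and its connected critical submanifolds are taut.*

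Until §7, $L$ is a taut Lagrangian. The theorem applies to every $f_X|_L$.

**Lemma 1.** *If $f_X|_L$ has a critical point with zero Hessian, then $X$ is everywhere tangent to $L$. If $L$ shares a nonempty open subset with a Lagrangian orbit of a compact connected subgroup $K\subset G$, then $L$ is that orbit.*

*Proof.* In the first case the critical submanifold is open and closed, so $f_X|_L$ is constant. For the second statement, apply this to all $X\in\mathfrak k$. ∎

Let $\mathfrak l=T_pL$, with orthogonal projection $\pi:\mathfrak m\to\mathfrak l$ and reflection $\sigma=2\pi-1$. Let $B$ and $\alpha=B+\alpha^M$ be the second fundamental forms of $L$ in $M$ and in $\mathfrak g$. The tensor $\langle B(\cdot,\cdot),J\cdot\rangle$ is totally symmetric. We regard
$$C(v)=\langle B(v,v),Jv\rangle$$
as a function on $TL$.

Let $\gamma$ be a curve in $L$ with velocity $v$. Let $W=\nabla_t\dot\gamma$ be its acceleration in $M$, and $W'=\nabla_tW$. In $\mathfrak g$,
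$$\dddot\gamma=(W'-v^{(3)})+3\alpha^M(v,W).\tag{1}$$

Vary $\gamma$ in $L$ with parameter $\tau$ and variation field $Y$. Then
$$\partial_\tau C(\dot\gamma)=\langle Y''+R(Y,v)v,Jv\rangle+\langle W,JY'\rangle.$$
Differentiating $\langle J\dot\gamma,Y\rangle=0$ twice in $t$ gives
$$\langle Jv,Y''\rangle=-\langle JW',Y\rangle-2\langle JW,Y'\rangle.$$
Therefore, on the tangent vector $(Y,Y')$ of $TL$,
$$dC(Y,Y')=-3\langle JW,Y'\rangle-\langle J(W'-v^{(3)}),Y\rangle.\tag{2}$$

**Lemma 2.** *For every $v\in\mathfrak l$ there is $a\in\mathfrak l$ with*
$$(\nabla\alpha)(v,v,v)+3\alpha(v,a)=0.\tag{3}$$
*For any such $a$, define $w$ by $Jw=B(v,v)+a$. Then $w\in\mathfrak z(v)$, and at $v\in TL$ we have*
$$C(v)=\langle w,v\rangle,\qquad dC(Y,Y')=3\langle w,Y'\rangle.\tag{4}$$

*Proof.* The left side of (3) is the component of $\dddot\gamma$ normal to $L$, for a curve with velocity $v$ and acceleration $a$ in $L$.

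If $X\perp\mathfrak l+\alpha(v,\mathfrak l)$, then $p$ is critical for $f_X|_L$ and $v$ lies in the kernel of the Hessian. By Ozawa's theorem, $f_X$ is constant along some curve in $L$ with velocity $v$. Hence $X\perp(\nabla\alpha)(v,v,v)$. This shows that (3) is solvable.

For a solution we have $\dddot\gamma\in\mathfrak l$. By (1), $[v,w]=0$ and $W'-v^{(3)}\in\mathfrak l$. Now apply (2). ∎

In particular,
$$dC_v(u)=0\quad\text{for all }u\in\mathfrak l\cap\mathfrak hv.\tag{5}$$
Since $C$ is odd, this implies:

**(Z)** If a smooth curve in $\mathfrak l\cap Hv$ joins $v$ to $-v$, then $C(v)=0$. In particular, if an operator equal to $\pm J$ on each factor preserves $\mathfrak l$, then $C|_{\mathfrak l}=0$.

Call $\mathfrak l$ *decomposable* if it splits along a nontrivial decomposition $M=M'\times M''$. Call it *symmetric* if $\sigma$ preserves $R$. In §§4–5 we study the hypothesis

> **(H)** $\mathfrak l$ is indecomposable and not symmetric, and $C|_{\mathfrak l}\ne0$.

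It implies $n\ge2$.

## 4. Linear algebra under (H)

**Lemma 3.** *If $c\neq 0$ is a non-maximal tripotent, then $\dim_{\mathbb R}(\mathfrak l\cap\mathcal R(c))<n_2+n_1$.*

*Proof.* Otherwise $\mathfrak l\cap\mathcal R(c)$, being totally real, is Zariski dense in $\mathcal R=\mathcal R(c)$. So $\sigma\mathcal R=\mathcal R$.

The span of $\mathcal R$ and its vertex $\{u:u+\mathcal R=\mathcal R\}$ are $\sigma$-invariant sums of factors. By indecomposability they are $\mathfrak m$ and $0$. Thus $c$ has neither zero nor full rank in any factor. Repeatedly taking components of singular loci, we see that $\sigma$ permutes the rank-one cones of the factors.

If $\sigma$ exchanges two factors, these are the only factors, and $(J,-J)$ preserves $\mathfrak l$. This contradicts (Z). So $M$ is irreducible and $\sigma$ preserves minimal tripotents. It also preserves their orthogonality, since $\mathfrak m_0(e)$ is the normal space of the rank-one cone at $e$. Hence $\sigma$ preserves spectral decompositions and holomorphic sectional curvature. So $\mathfrak l$ is symmetric, contrary to (H). ∎

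**Lemma 4.** *Let $U\subset\mathfrak l$ be an open set of regular vectors, and let $\varphi_j$ be smooth functions on $U$ with $F(v)=\sum\varphi_j(v)s_je_j\in\mathfrak l$. Then $\varphi_1=\dots=\varphi_r$.*

*Proof.* Suppose not. Shrink $U$ and subtract $\min_j\varphi_j$. We may then assume that $\varphi_j>0$ for $j$ in a proper nonempty set $I$, and $\varphi_j=0$ otherwise. Put $c=\sum_Ie_j$.

Modulo $\mathfrak a$, the map $dF$ multiplies the component in the root space of $\beta$ by $\beta(F)/\beta(v)$. This multiplication is invertible on $\mathfrak m/\mathfrak z(F)$ and preserves the image of $\mathfrak l$. Hence
$$\mathfrak l=dF(\mathfrak l)+(\mathfrak l\cap\mathfrak z(F)).$$
Here $dF(\mathfrak l)\perp\mathfrak m_0$, because $F$ takes values in $\mathcal R(c)$. Also $\mathfrak z(F)\subset\mathfrak m_0\oplus A(c)$, and $A(c)$ is isotropic. So $P_0\mathfrak l$ is isotropic, and $P_0\mathfrak l\subset\mathfrak l$ by (P).

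Thus $v\mapsto v-P_0v=\sum_Is_je_j$ maps $U$ into $\mathfrak l\cap\mathcal R(c)$. As a map on $\mathfrak m$, its differential has kernel $\mathfrak m_0$. Its rank on $\mathfrak l$ is therefore at least $n-n_0$, contradicting Lemma 3. ∎

**Lemma 5.** *Let $D\subset\mathfrak l$ be a small connected submanifold of codimension at most one, contained in one stratum. Let $c=c(v)$ be a block depending smoothly on $v\in D$.*

1. *$\mathfrak m_0(v)=0$.*
2. *$c$ has rank at most two. If it has rank two, then $T_vD\cap JA_0(c)\ne0$.*
3. *If $c$ has rank two and $E(c(v))\subset\mathfrak l$ for all $v\in D$, then $c$ is maximal, so $M$ is irreducible of rank two.*

*Proof.* (1) is immediate from Lemma 3.

(2) By (J3), the isotropic space $JA_0(c)$ lies in the symplectic complement $(T_vD)^\omega$. Since $(T_vD)^\omega/T_vD$ is symplectic of dimension at most two, $T_vD\cap JA_0(c)$ has codimension at most one in $JA_0(c)$.

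Let $Jy$ lie in this intersection, and let $t$ be the coefficient of $c$ in $v$. Using the exponential of the complex Jordan algebra $\mathfrak m_2$, form the curve
$$\tau\mapsto v-tc+t\exp(\tau Jy/t).$$
It lies in the stratum, and has velocity $Jy$ and acceleration $-y^2/t$. A curve in $D$ with the same velocity has acceleration in $\mathfrak l$, hence orthogonal to $y$. As $y$ is normal to the stratum, the two accelerations have the same $y$-component. So $\operatorname{tr}y^3=0$.

If $c$ had rank at least three, the nonzero cubic $\operatorname{tr}y^3$ on $A_0(c)$ would thus have a linear factor. This is impossible: the connected automorphism group of the simple algebra $A(c)$ preserves the cubic and acts irreducibly on $A_0(c)$.

(3) Suppose $c$ is not maximal, and put $V=P_1\,dc(T_vD)$. In the root space decomposition, $P_1dc(u)$ and $P_1u$ differ by the nonzero factors $\beta(c)/\beta(v)$. So
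$$\dim V=\dim P_1T_vD\ge\dim P_1\mathfrak l-1\geq n_1-1.$$
The union of the spaces $E(c(v))$ lies in $\mathfrak l\cap\mathcal R(c)$ and has dimension at least $n_2+\dim V$. By Lemma 3 and (P), at every $v\in D$ we have
$$\dim V=n_1-1,\qquad \mathfrak l=E(c)\oplus\mathfrak l_1\oplus\mathfrak l_0,\qquad \mathfrak l_k=\mathfrak l\cap\mathfrak m_k.$$
Thus $N$ commutes with $\sigma$ along $D$, and so do its derivatives.

Let $\mathfrak k_0\subset\mathfrak h$ be the stabilizer of $\mathfrak l$. For $u\in T_vD$, write $dc(u)=X'c$ with $X'\in\mathfrak h$. Then $dN(u)=[X',N]$. Since $JN\in\mathfrak h$, the operator $X=[[X',N],N]$ belongs to $\mathfrak k_0$. It is the part of $X'$ that exchanges $\mathfrak m_1$ with $\mathfrak m_2\oplus\mathfrak m_0$. So every vector of $V$ is $Xc$ for such an $X$, and $V\subset\mathfrak l_1$.

For $y\in A_0(c)$, applying the derivation $X$ to $y=\{y,c,c\}$ gives $Xy=\rho_yXc$. Since $Jy\in\mathfrak l$, it follows that $J\rho_yV\subset\mathfrak l_1$. Hence the symmetric form $\langle\rho_y\cdot,\cdot\rangle$ on $\mathfrak l_1$ has the hyperplane $V$ in its kernel. Its trace is the complex trace of $\rho_y$. That trace is zero, because $\rho_y$ anticommutes with an invertible $\rho_{y'}$. So the form vanishes, and $T_y$ preserves $\mathfrak l_1$. It also preserves $E(c)$ and kills $\mathfrak l_0$. Therefore $T_y\in\mathfrak k_0$.

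Take orthogonal $y,y'\in A_0(c)$, both with square $c$. Then $\frac12[T_y,T_{y'}]\in\mathfrak k_0$ kills $c$ and has square $-1$ on $\mathfrak m_1$. It preserves $P_1(\mathfrak k_0c)$ and $\mathfrak l_1$, so both have even dimension. Since $V\subset P_1(\mathfrak k_0c)\subset\mathfrak l_1$, they are equal. Consequently $\exp(\mathfrak k_0)E(c)\subset\mathfrak l\cap\mathcal R(c)$ has dimension $n_2+n_1$, contradicting Lemma 3. ∎

**Corollary 6.** *Regular vectors are dense in $\mathfrak l$.*

*Proof.* Otherwise some open $D\subset\mathfrak l$ lies in a singular stratum. By Lemma 5 it has a block $c$ of rank two, and $JA_0(c)\subset(T_vD)^\omega=\mathfrak l$. Moving $v$ in a direction of $JA_0(c)$ gives a second hyperplane $JA_0(c')$ of $E(c)$ contained in $\mathfrak l$. So $E(c)\subset\mathfrak l$. By Lemma 5(3), $\mathfrak l=E(c)$. Then (J4) and (Z) give $C|_{\mathfrak l}=0$, contrary to (H). ∎

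## 5. Hypothesis (H) forces a triangle

**Proposition 7.** *If (H) holds on a nonempty open subset of $L$, then $M=(S^2)^3$ and $L$ is $G$-congruent to a triangle.*

### Step 1. Circles in an open set of directions

Over this subset, choose a small open set $\mathcal U\subset TL$ of regular vectors on which $s=(s_1,\dots,s_r)$ has constant rank. Since $ds_j(Y,Y')=\langle e_j,Y'\rangle/\lambda_j$, formula (4) shows that $dC$ is a combination of the $ds_j$. So $C=\Phi\circ s$ on $\mathcal U$ for some smooth $\Phi$. For any such $\Phi$, put
$$\eta_j=\frac{\partial_j\Phi}{3\lambda_js_j},\qquad w=\sum\eta_js_je_j.$$
Then $dC(Y,Y')=3\langle w,Y'\rangle$. Taking $Y=0$ gives $J\pi w=B(v,v)$. Hence solutions of
$$\nabla_t\dot\gamma=Jw(\dot\gamma)\tag{6}$$
starting in $\mathcal U$ remain in $L$ for small time.

In a parallel frame, such a solution has $\dot\gamma=\sum s_je^{t\eta_jJ}e_j$. So $W'=-\sum\eta_j^2s_je_j$. Comparing $dC=3\langle w,Y'\rangle$ with (2) gives $W'-v^{(3)}\in\mathfrak l$, that is,
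$$\sum(\eta_j^2+s_j^2)s_je_j\in\mathfrak l.$$
By Lemma 4, $\eta_j^2+x_j=\kappa^2$ is independent of $j$. We take $\kappa>0$.

We claim that $s$ has rank $r$ on $\mathcal U$. Otherwise we can add to $\Phi$ any multiple of a function with nonzero differential that vanishes on $s(\mathcal U)$. Then $x_j+(\eta_j+t\zeta_j)^2$ is independent of $j$ for all $t$, for some $\zeta\ne0$. All $\zeta_j$ are then nonzero, and minimizing in $t$ shows that all $x_j$ are equal. So $C$ is a function of $|v|$ on an open subset of $\mathfrak l$. This is impossible for a nonzero cubic when $n\ge2$.

Fix $p$ with $\mathcal U\cap\mathfrak l\neq\emptyset$. By the claim, (4) determines $w\in\mathfrak a$ uniquely. So the linear system (3) has a unique solution for $v\in\mathcal U\cap\mathfrak l$. It follows that $w$ extends to a rational map $\mathfrak l\dashrightarrow\mathfrak m$, even and homogeneous of degree two. The function
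$$\kappa^2=\big(|w|^2+\langle v^{(3)},v\rangle\big)/|v|^2$$
is rational too.

Put $h_j=\eta_j/\kappa$. By (4), $C=\sum\lambda_j\eta_jx_j$ and $dC=\frac32\sum\lambda_j\eta_jdx_j$. Therefore
$$0=\sum\lambda_j\big(x_jd\eta_j-\tfrac12\eta_jdx_j\big)=\kappa^3\sum\lambda_jdh_j.$$
Thus, for a constant $c_0\geq 0$,
$$w=\sum\eta_js_je_j,\qquad h_j^2=1-\frac{x_j}{\kappa^2},\qquad C=\kappa\sum\lambda_jh_jx_j,\qquad \sum\lambda_jh_j=\pm c_0.\tag{7}$$

These relations hold at **every** regular $v\in\mathfrak l$ at which $w$ is defined, because they amount to rational identities. The first three say that
$$[w,v]=0,\qquad \{w,w,v\}+\{v,v,v^{(3)}\}=\kappa^2v^{(3)},\qquad C=\langle w,v\rangle.$$
For the square of the last, note that $\sum\lambda_j\eta_j=\frac12\sum\lambda_j\,d\log x_j(w)$ is rational by (J1).

In Steps 2 and 3, $D$ is a small piece of a real algebraic hypersurface of $\mathfrak l$ around a generic point. We shrink it whenever convenient. It lies in one stratum. Nearby points off $D$ are regular, and $w$ is defined at them.

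### Step 2. Signs agree within a block

Suppose that the points of $D$ have a block $c$ of rank two, with indices $1,2$. The function
$$\Gamma=(h_1+h_2)^2=\frac{\big(d\log(x_1x_2)(w)\big)^2}{4\kappa^2}$$
is meromorphic and bounded near $D$. Hence it is analytic outside a set of codimension two.

*Claim: $\Gamma$ does not vanish identically on $D$.*

Suppose it does, and take a generic $v\in D$. By Lemma 5(2) there is a tripotent $u_0\in\mathfrak l\cap JA_0(c)$ of rank two. Along the line $v+tu_0$, the double root $x_1=x_2$ equals $x_1(v)+t^2$, and the other $x_j$ are constant. So the line consists of singular vectors, and it lies in $D$ for small $t$.

Remove from the complexified line the finitely many points where the double root meets zero or another root. The formula for $\Gamma$ defines a meromorphic function on a neighbourhood of what remains. This function is holomorphic at $v$, hence at all points of the punctured line outside a discrete set. It vanishes at those points by the identity theorem. Letting $t\to+\infty$ and rescaling, we obtain points of $\mathfrak l$ arbitrarily close to $u_0$ at which $\Gamma$ is analytic and zero.

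For $u\in\mathfrak l$ near $u_0$, all $x_j$ with $j\ne1,2$ are $O(|u-u_0|^2)$, and $\kappa$ is bounded below. By (7), the corresponding $h_j$ equal $\pm1+O(|u-u_0|^2/\kappa^2)$. The last relation in (7) then shows that $|h_1+h_2|$ is within $O(|u-u_0|^2/\kappa^2)$ of a fixed finite set.

A small ball about $u_0$ stays connected after removal of the codimension-two set where $\Gamma$ is not analytic. So the nearest element of that finite set is constant, and the previous paragraph shows that it is $0$. Hence
$$|x_1-x_2|=\kappa^2|h_1+h_2||h_1-h_2|=O(|u-u_0|^2).$$
To first order, $|x_1-x_2|$ is a positive multiple of the length of the $A_0(u_0)$-component of $u-u_0$. Thus $\mathfrak l\perp A_0(u_0)$, which gives $E(c)=E(u_0)\subset\mathfrak l$.

By Lemma 5(3), $M$ is irreducible of rank two. Then $\Gamma$ is constant by (7), so it is zero and $x_1=x_2$ everywhere. This contradicts Corollary 6 and proves the claim.

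Consequently, near a generic point of $D$, the sum $h_1+h_2$ is bounded away from zero, and $h_1-h_2\to0$ on approaching $D$.

### Step 3. The map $w$ has no pole along a real hypersurface

Suppose $w$ has a pole of order $k\ge1$ along $D=\{\delta=0\}$, where $d\delta\ne0$. Work on the side $\delta>0$, and put $\tau=1/\kappa\asymp\delta^k$.

By (7), $h_j\to\epsilon_j\in\{\pm1\}$. By Lemma 5 and Step 2, all $s_j$ are positive on $D$, and $\epsilon_j$ is constant on each block. Therefore
$$\psi=\sum\lambda_j\epsilon_jx_j$$
is analytic and $H$-invariant on an $H$-invariant neighbourhood of $D$ in $\mathfrak m$. The Hamiltonian field
$$z=\tfrac12J\operatorname{grad}\psi=\sum\epsilon_js_jJe_j$$
has the $H$-equivariant flow $\phi_t(u)=\cos t\,u+\sin t\,z(u)$, which preserves each $H$-orbit. Put $\mathcal I=dz$. Since $d\phi_t=\cos t+\sin t\,\mathcal I$ is symplectic for all $t$, we have $\mathcal I^2=-1$.

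Divide $Jw=B(v,v)+a$ and (3) by $\kappa$ and pass to the limit. This gives
$$z(u)\in\mathfrak l,\qquad B(u,z(u))=0\qquad(u\in D).\tag{8}$$
By (Z), $C$ vanishes on the analytic set $Z=\{u\in\mathfrak l:z(u)\in\mathfrak l\}$. So $Z$ has no interior, and it coincides with $D$ near a generic point $v\in D$. Note that $Z$ is invariant under the flow.

As $\mathcal I^2=-1$, the embedding $u\mapsto u-iz(u)$ into $\mathfrak m\otimes_{\mathbb R}\mathbb C$ has complex tangent spaces. Its image is thus a complex submanifold, and $Z$ corresponds to the intersection of this image with $\mathfrak l\otimes\mathbb C$. Hence, at a generic $v$, the space $S=T_vD$ is $\mathcal I$-invariant.

It follows that $n$ is odd, so $\mathcal I\mathfrak l\ne\mathfrak l$. This means that the Hessian of $\psi|_{\mathfrak l}$ at $v$ is nonzero. By (8) and homogeneity, $\psi|_{\mathfrak l}$ and its differential vanish on $D$. Therefore $|\psi|\asymp\delta^2$.

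Put $\chi=\sum\lambda_j\epsilon_jx_j^2$, and expand $h_j=\epsilon_j\sqrt{1-\tau^2x_j}$ in (7). Since $\sum\lambda_jh_j$ is constant, we obtain
$$\psi=-\tfrac14\tau^2\chi+O(\tau^4),\qquad C=\frac{\psi}{\tau}-\tfrac12\tau\chi+O(\tau^3)=\frac{3\psi}{\tau}+O(\tau^3).$$
So $k=1$ and $|C|\asymp\delta$. Thus the kernel of $dC_v$ on $\mathfrak l$ is exactly $S$.

By (8), $B(\phi_tv,\phi_tv)$ is constant for small $t$, and hence for all $t$. So
$$\ker dC_{\phi_tv}=S\quad\text{for all }t.\tag{9}$$

There is $X\in\mathfrak h$ with $Xv\in S^\omega\setminus S$. Otherwise, taking symplectic complements would give $S^\omega\subset S+J\mathfrak z(v)$. Since $\mathfrak m_0(v)=0$, the space $J\mathfrak z(v)$ is isotropic. Then $S^\omega$ would be isotropic too, although its dimension is $n+1$.

The maps $d\phi_t$ rotate the plane $S^\omega/S$. So for some $t$, the vector $X\phi_t(v)=d\phi_t(Xv)$ lies in $\mathfrak l\setminus S$. This contradicts (5) and (9).

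### Step 4. All factors have rank one

Order the $s_j$ decreasingly within each factor. By Lemma 5 and Steps 2 and 3, there is a closed semialgebraic set $\Sigma=-\Sigma$ of codimension at least two, such that the $\eta_j$ extend continuously to $\mathfrak l\setminus\Sigma$. At a block of rank two, the two values $\eta_j$ are equal and nonzero. The set $\mathfrak l\setminus\Sigma$ is connected, and $\eta_j(-v)=-\eta_j(v)$.

Suppose a factor has two indices $1,2$, with $s_1\ge s_2$. Then $\eta_2^2=\eta_1^2+x_1-x_2$ never vanishes on $\mathfrak l\setminus\Sigma$. This is impossible for a continuous odd function. So all $r$ factors are projective spaces. The same parity argument applied to $\sum\lambda_jh_j$ gives $c_0=0$, that is,
$$\sum\lambda_j\eta_j=0.\tag{10}$$

Write $v=\sum v_j$ according to the factors. Now $x_j=|v_j|^2/\lambda_j$ is a quadratic form, $w=\sum\eta_jv_j$, and each $\eta_j$ is rational.

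Suppose some $\eta_j$ has a pole along an irreducible complex hypersurface. Since $\eta_i^2-\eta_j^2$ is a polynomial, all of them do, and $\eta_j/\eta_1=\epsilon_j\in\{\pm1\}$ there. As $\pi w=-JB(v,v)$ is polynomial, the real linear map $v\mapsto\pi\sum\epsilon_jv_j$ vanishes on that hypersurface. This map is nonzero by (Z). So the hypersurface is the complexification of a real hyperplane, contradicting Step 3.

Hence the $\eta_j$ are **linear**.

### Step 5. Identification

If $r=1$, or if $r=2$ and $\lambda_1=\lambda_2$, then (7) and (10) give $C=0$.

Suppose $r=2$ and $\lambda_1<\lambda_2$. Then $|\eta_1|\ge|\eta_2|$, so $x_1\le x_2$. Thus $|v_1|^2<|v|^2/2$ for all nonzero $v\in\mathfrak l$. However, for a unit vector $e$ in the first factor we have $|\pi e|^2+|\pi Je|^2=1$. So we may choose $e$ such that $v=\pi e$ has $|v|^2\geq1/2$. Then $|v_1|^2\ge\langle v,e\rangle^2=|v|^4\ge|v|^2/2$, a contradiction.

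So $r\ge3$. Let $d$ be the least complex dimension of a factor. The quadratic form $\kappa^2=\eta_j^2+x_j$ is positive definite on $\mathfrak l$ and has rank at most $2d+1$. Hence $3d\le n\le2d+1$, and $M=(S^2)^3$.

Identify each summand of $\mathfrak g$ with $(\mathbb R^3,\times)$. The maps
$$R_j(v)=Jv_j+\eta_j(v)p_j$$
are linear isometries from $(\mathfrak l,\kappa^2)$ to Euclidean $\mathbb R^3$. The solution of (6) with initial velocity $v$ is $\big(\exp(tR_j(v))p_j\big)_j$.

Put $q_j=R_j^{-1}p_j$. Then (10) says that $\sum\lambda_jq_j=0$, while the isotropy of $\mathfrak l$ says that $\sum\lambda_j\det(R_j)q_j=0$. Since no $q_j$ is zero, the three determinants agree. After applying an element of $G$, we may therefore assume $R_1=R_2=R_3$ and $\sum\lambda_jp_j=0$.

The short solutions of (6) with $v\in\mathcal U\cap\mathfrak l$ fill an open subset of $L$, and they lie in the diagonal $\mathrm{SO}(3)$-orbit of $p$. This orbit is thus three-dimensional, so it is a triangle. Lemma 1 completes the proof of Proposition 7. ∎

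## 6. Classification of taut Lagrangians

**Proposition 8.** *Suppose that on a nonempty open subset of $L$ the tangent spaces are indecomposable and symmetric, and $C\ne0$. Then $L$ is a latitude.*

*Proof.* Fix $p$ in this subset. For $v\in\mathfrak l$, put $D_v=\frac12(\nabla_v\sigma)\sigma$. Since $\sigma$ preserves the parallel tensor $R$ near $p$, the operator $D_v$ is a skew derivation of $R$. So $D_v\in\mathfrak h$. Moreover $D_vu=B(v,u)$ for $u\in\mathfrak l$.

The Killing field $X_v=Jv+D_v$ has value $v$ at $p$. The derivative of its normal component in the direction $u\in\mathfrak l$ is $D_vu-B(v,u)=0$. (This is the Ohnita–Gotoh computation used in [GP, §4].) By Lemma 1, $X_v$ is tangent to $L$.

We now determine $\mathfrak l$ and $C$. Since $\sigma$ is an antilinear triple automorphism, $\mathfrak l$ is a real subtriple. Choose orthogonal nonzero tripotents $c_1,\dots,c_k\in\mathfrak l$ with $k$ maximal, and put $e=\sum c_i$. Their joint Peirce spaces $\mathfrak m_{ij}$, $0\le i\le j\le k$, are $\sigma$-invariant. Maximality gives $\mathfrak m_{00}=0$ and $\mathfrak l\cap A(c_i)=\mathbb Rc_i$.

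So $\{\sum t_ic_i\}$ is a maximal abelian subspace of the Lie triple $\mathfrak l$. Its root spaces are the intersections of $\mathfrak l$ with the following spaces.

| space | root, up to scale |
|---|---|
| $JA(c_i)$, $\ \mathfrak m_{0i}$ | $t_i$ |
| $\mathfrak m_{ij}\cap A(e)$, $\ 0<i<j$ | $t_i-t_j$ |
| $\mathfrak m_{ij}\cap JA(e)$, $\ 0<i<j$ | $t_i+t_j$ |

By (5), $C$ is invariant under the connected group generated by $[\mathfrak l,\mathfrak l]$. Hence it is determined by its restriction to the abelian subspace, and this restriction is invariant under the Weyl group of $\mathfrak l$.

For $i\neq j$ we have $\langle B(u,c_i),Jc_j\rangle=\langle D_uc_i,Jc_j\rangle=0$, since $\mathfrak hc_i\perp\mathfrak m_0(c_i)$. Thus $C(\sum t_ic_i)=\sum\mu_it_i^3$. Choose the signs and order of the $c_i$ so that all $\mu_i\ge0$ and $\mu_1>0$.

If $\mu_i>0$, Weyl invariance excludes the roots $t_i$ and $t_i+t_j$. In particular $\dim_{\mathbb C}\mathfrak m_{11}=1$, so $c_1$ is minimal. Its factor is $\sigma$-invariant, so $M$ is irreducible. Then $\mathfrak m_{1j}\neq0$ for every $j>1$. So $t_1-t_j$ is a root and $\mu_j=\mu_1$. It follows that $\mathfrak l=A(e)$, that $M$ is of tube type, and that
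$$B(v,u)=\mu J(v\cdot u)$$
for a constant $\mu$.

In tube type, $p,e,Je$ form a standard basis of a copy of $\mathfrak{so}(3)$. Choose $\theta$ with $\cot\theta=\mu$, and put $o=\cos\theta\,p+\sin\theta\,Je\in M$. Then $p$ lies on the latitude $L_\theta$ centred at $o$. Since $[Jv,Je]=[v,e]=0$ for $v\in A(e)$,
$$[X_v,o]=(\cos\theta-\mu\sin\theta)v=0.$$
The flows of the $X_v$ therefore preserve both $L$ and $L_\theta$, and they sweep out a neighbourhood of $p$ in each. By Lemma 1, $L=L_\theta$. ∎

*Proof of necessity in Theorem B.* We use induction on $n$.

Suppose that $TL$ splits along a fixed decomposition $M'\times M''$ over a nonempty open set. Then $L$ is a product near a point $p=(p',p'')$ of this set. The slice $L\cap(M'\times\{p''\})$ is the maximum set of $f_{p''}|_L$. By Ozawa's theorem, its component $L'$ through $p$ is taut, and it is Lagrangian in $M'$. Define $L''$ similarly. By induction both are on the list, and so are homogeneous. Lemma 1 gives $L=L'\times L''$.

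Otherwise the tangent spaces are indecomposable on an open dense set. If $C\equiv0$, then $L$ is totally geodesic, and hence a real form [Ta]. If not, consider the nonempty open set where $\mathfrak l$ is indecomposable and $C\ne0$. Either $\mathfrak l$ is symmetric throughout it and Proposition 8 applies, or (H) holds on an open subset and Proposition 7 applies. ∎

## 7. Tightness of the models

**Lemma 9.** *Latitudes are locally tight. For $\theta\ne\pi/2$ they are not globally tight.*

*Proof.* Let $H$ be the isotropy group of $o$. By the polar decomposition $G=H\exp(\mathfrak a)H$, it suffices to consider $g=(g_j)$ near the identity in the group $\mathrm{SU}(2)^r$ of a maximal polysphere $(S^2)^r$ through $o$.

The group $\mathrm{SL}_2(\mathbb C)^r$ acts holomorphically on $M$. The subgroup $\mathrm{SU}(1,1)^r$ that preserves the hemispheres centred at $o$ also preserves the Shilov boundary $L_{\pi/2}$ [KW]. Moreover $L_\theta=dL_{\pi/2}$ for a dilation $d\in\exp(i\mathbb Ro)$. In tube type, $d=(d_j)$ lies in $\mathrm{SL}_2(\mathbb C)^r$.

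Let $\Delta_j$ be the image of the hemisphere under $d_j$. For $g_j$ near the identity, the discs $\Delta_j$ and $g_j\Delta_j$ either coincide or have boundaries crossing at two points. So some Möbius transformation $\varphi_j$ takes both discs to hemispheres. Then $\varphi_jd_j$ and $\varphi_jg_jd_j$ lie in $\mathrm{SU}(2)\,\mathrm{SU}(1,1)$.

Hence the diffeomorphism $(\varphi_j)$ takes $L_\theta$ and $gL_\theta$ to two $G$-translates of the real form $L_{\pi/2}$. Local tightness now follows from the global tightness of real forms [TT, Cor. 1.6].

Finally, $-o\in M$. If $go=-o$, then $f_o$ equals $|o|^2\cos\theta$ on $L_\theta$ and $-|o|^2\cos\theta$ on $gL_\theta$. For $\theta\neq\pi/2$ these submanifolds are disjoint. ∎

**Lemma 10.** *Triangles are taut but not locally tight.*

*Proof.* Height functions on $T\cong\mathrm{SO}(3)=\mathbb{RP}^3$ are quadratic forms in a unit quaternion. The Morse ones have $4=b(T)$ critical points, so $T$ is taut.

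We construct transversal intersections with eight points, for $g$ arbitrarily near the identity. Assume $\lambda_1\le\lambda_2\le\lambda_3$, and identify $T$ with $\{(p_1,p_2):p_1\cdot p_2=\cos\phi\}$, where
$$\cos\phi=\frac{\lambda_3^2-\lambda_1^2-\lambda_2^2}{2\lambda_1\lambda_2}\ge-\frac{\lambda_1}{2\lambda_2},\qquad0<\phi<\pi.$$
For $g=(g_1,g_2,1)$, the intersection $T\cap g^{-1}T$ is cut out on $T$ by
$$\lambda_1(g_1-1)p_1+\lambda_2(g_2-1)p_2=0.\tag{11}$$
It is transversal exactly when all solutions are nondegenerate.

Write $\mathbb R^3=\mathbb C\oplus\mathbb R\nu$. For small $\varepsilon>0$ and $\delta$ near $\phi$, put $\vartheta_j=\arcsin(\varepsilon/\lambda_j)$ and
$$u_1=1,\quad u_2=e^{i\delta},\quad y_1=\cos\vartheta_1\,iu_1+\sin\vartheta_1\,\nu,\quad y_2=\cos\vartheta_2\,iu_2-\sin\vartheta_2\,\nu.$$
Let $g_j$ be the rotation about $u_j$, through the angle $2\vartheta_j$, that takes $y_j$ to its mirror image in $\mathbb C$. The linear system (11) on $\mathbb R^6$ has rank three, and its solutions are
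$$p_1=\xi_1u_1+ty_1,\qquad p_2=\xi_2u_2+ty_2.$$
The conditions $|p_j|=1$ give two circles: $\xi_2=\pm\xi_1$, $\ \xi_1^2+t^2=1$. On each circle the remaining equation is the vanishing of the quadratic form
$$Q_\pm(\xi_1,t)=p_1\cdot p_2-(\xi_1^2+t^2)\cos\phi.$$

We compute
$$\cos\delta-y_1\cdot y_2=\frac{\varepsilon^2}{2\lambda_1^2\lambda_2^2}\Big((\lambda_1^2+\lambda_2^2)\cos\delta+2\lambda_1\lambda_2\Big)+O(\varepsilon^4).$$
This is positive, by the lower bound on $\cos\phi$. By the implicit function theorem, choose $\delta=\delta(\varepsilon)\to\phi$ with $\cos\phi=\frac12(\cos\delta+y_1\cdot y_2)$.

Then $Q_+(1,0)>0>Q_+(0,1)$, so $Q_+$ is indefinite. As $\varepsilon\to0$, the form $Q_-$ tends to $-2\xi_1(\xi_1\cos\phi+t\sin\phi)$, so it is also indefinite for small $\varepsilon$. Each circle therefore carries four simple zeros. None lies where the circles meet, since $Q_\pm(0,1)\neq0$. This gives eight transversal intersection points, and $g\to1$ as $\varepsilon\to0$. ∎

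*Proof of Theorems A and B.* Tautness and both kinds of tightness pass to products, by the Künneth formula. Real forms are globally tight [TT]. So Lemmas 9 and 10 give sufficiency in both theorems. Necessity in Theorem B was proved in §6.

Now let $L$ be locally or globally tight. Then $L$ is taut, so it is a product as in Theorem B. Each member of the product inherits the same kind of tightness. To see this, complete an isometry of its ambient space by isometries $\exp(tX)$ of the other ambient spaces, with $f_X$ Morse and $t$ small.

By Lemma 10, no triangle occurs. In the globally tight case, Lemma 9 also forces $\theta=\pi/2$ for every latitude. Then $L$ is a product of real forms, and hence a real form. ∎
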